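\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\wtilde}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A counterexample to Reid's fantasy with fixed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
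\maketitle

\begin{abstract}
Conifold transitions preserve the fundamental group, and Reid's fantasy suggests that nothing else separates two K\"ahler Calabi--Yau threefolds. We exhibit two projective Calabi--Yau threefolds with fundamental group $(\Z/5)^2$ which are not joined by any chain of conifold transitions, even through non-K\"ahler threefolds. The obstruction comes from the second Chern class, and it applies to all geometric transitions which preserve the fundamental group.
\end{abstract}

\section{Introduction}
\label{sect-intro}

Calabi--Yau threefolds come in a great many topological types. The mechanism which has been proposed for organizing them is the conifold transition
\[
\what{X} \rightarrow X_0 \rightsquigarrow X_t,
\]
in which disjoint rational curves of $\what{X}$ are contracted to ordinary double points and the double points are then smoothed. Reid's fantasy \cite{Rei87,GH88,CGH90,Fri91} is the expectation that a finite chain of such transitions leads from any K\"ahler Calabi--Yau threefold to any other. It has been confirmed for large classes of examples, beginning with complete intersections in products of projective spaces \cite{GH88}. A recent account is given in \cite{Pic25}.

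It is an essential part of Reid's proposal that the threefolds in the middle of the chain need not be K\"ahler. This has led to a metric theory of non-K\"ahler transitions. Fu--Li--Yau \cite{FLY12} constructed balanced metrics on $X_t$, and Collins--Picard--Yau \cite{CPY24} constructed Hermitian--Yang--Mills metrics on its tangent bundle. B. Friedman--Picard--Suan \cite{FPS24} then proved that these metrics turn a conifold transition out of a K\"ahler threefold with finite fundamental group into a continuous path in the Gromov--Hausdorff topology. The present paper asks which threefolds such paths can reach.

One constraint has long been known: a conifold transition does not change the fundamental group. The conjecture must therefore be read one group at a time. Candelas--Davies \cite{CD10} and Candelas--Constantin \cite{CC12} took this point of view and linked many threefolds with a common fundamental group. The question which remains is:

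\begin{quote}
\emph{Are any two K\"ahler Calabi--Yau threefolds with isomorphic finite fundamental groups joined by a chain of deformations and conifold transitions, possibly through non-K\"ahler threefolds?}
\end{quote}

The non-K\"ahler threefolds make this hard to test. They are not classified, and the curves which may be contracted in them are not controlled by a K\"ahler cone. We are not aware of any earlier obstruction, other than the fundamental group, to joining two K\"ahler threefolds by such a chain.

We show that the answer is no. It remains no if one allows geometric transitions, where $X_0$ has arbitrary canonical singularities, as long as they keep the fundamental group fixed.

\begin{thm}
\label{thm-main}
There are smooth projective Calabi--Yau threefolds $X_Q$ and $X_R$ of Picard number one with
\[
\pi_1(X_Q) \cong \pi_1(X_R) \cong (\Z/5)^2
\]
which have the following properties.
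\begin{enumerate}[label=(\roman*)]
\item No finite chain of deformations and conifold transitions joins $X_Q$ to $X_R$.
\item More generally, any finite chain of deformations, flops and geometric transitions which joins $X_Q$ to $X_R$ must contain a smooth threefold $X$ with $\dim H^1(X,\F_5) \neq 2$.
\end{enumerate}
In both statements the transitions may be crossed in either direction, and no space in the chain is assumed to be K\"ahler.
\end{thm}

The threefold $X_Q$ is the classical free quotient of a quintic $Q \subset \PP^4$. The threefold $X_R$ is a free quotient of an intersection $R$ of two Grassmannians $\Gr(2,5) \subset \PP^9$. Their Hodge numbers $(h^{1,1},h^{2,1})$ are $(1,5)$ and $(1,3)$.

\begin{rmk}
Some geometric transitions do change the fundamental group, for instance the hyperconifold transitions of Davies \cite{Dav10,Dav11}. Part (ii) shows that if all Calabi--Yau threefolds lie in a single web, then transitions which change the fundamental group are needed even between threefolds whose fundamental groups agree.
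\end{rmk}

\begin{rmk}
Theorem \ref{thm-main} does not decide the simply connected case, which is also the setting of the connectedness conjecture of Gross \cite{Gro97}. In Appendix \ref{app-surgery} we show that differential topology gives no obstruction when the fundamental group is trivial or cyclic of odd order. We also show that for quotients of the type considered here, our invariant is the only obstruction that differential topology gives.
\end{rmk}

The obstruction is the skew form
\[
(a,b) \longmapsto \langle c_2(X) \cup a \cup b, [X] \rangle, \qquad a,b \in H^1(X,\F_5).
\]
Up to the factor $-2$, its values are characteristic numbers of the map $X \rightarrow B\pi_1(X)$ in the sense of Conner--Floyd \cite{CF64}. In Section \ref{sect-nodal} we show that conifold transitions preserve this form, and that for our quotients it vanishes exactly when $25$ divides the degree $c_2 \cdot H$ on the universal cover. This degree is $50$ for $Q$ and $70$ for $R$.

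Section \ref{sect-examples} constructs a smooth $R$ with a free action of $(\Z/5)^2$. The action comes from the Heisenberg group, as in the work of Gross--Popescu \cite{GP01}, where nodal Heisenberg-invariant intersections of two Grassmannians appear. The main point is smoothness, which can fail for every symmetric member of a family \cite{Dav11}; we prove it by linear algebra. In Section \ref{sect-general} we treat general singularities. There the change in the invariant is localized along the singular curves of $X_0$, where it vanishes by the signature theorem.

\section{Preliminaries}
\label{sect-prelims}

\subsection{Conifold Transitions}

\begin{defn}
A Calabi--Yau threefold is a connected compact complex manifold of dimension three with trivial canonical bundle. It is not assumed to be K\"ahler.
\end{defn}

Two such threefolds differ by a \emph{deformation} if they are fibers of a proper holomorphic submersion over a connected base. They are then diffeomorphic as oriented manifolds. A \emph{smoothing} of a compact complex space $X_0$ is a proper flat map $\mu \colon \mathcal{X} \rightarrow \Delta$ to a disc with $\mu^{-1}(0) = X_0$, such that $X_t = \mu^{-1}(t)$ is smooth for $t \neq 0$. We take $\Delta$ so small that the inclusion $X_0 \subset \mathcal{X}$ is a homotopy equivalence.

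\begin{defn}
A conifold transition $\what{X} \rightarrow X_0 \rightsquigarrow X_t$ between Calabi--Yau threefolds consists of the contraction of finitely many disjoint smooth rational curves with normal bundle $\mathcal{O}(-1)^{\oplus 2}$, followed by a smoothing of $X_0$.
\end{defn}

We only need the effect of this operation on the underlying smooth manifold.

\begin{defn}
A conifold surgery on a closed oriented $6$-manifold removes an embedded copy of $S^2 \times D^4$ and glues in $D^3 \times S^3$ along the common boundary $S^2 \times S^3$, or does the reverse.
\end{defn}

In a conifold transition, $X_t$ is obtained from $\what{X}$ by one conifold surgery for each contracted curve \cite{Cle83}; see also \cite{Pic25}. The symplectic conifold transitions of Smith--Thomas--Yau \cite{STY02} are given by the same surgery.

\subsection{Geometric Transitions}
\label{subsect-geom}

\begin{defn}
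A contraction of a Calabi--Yau threefold $\what{X}$ is a bimeromorphic holomorphic map $\pi \colon \what{X} \rightarrow X_0$ onto a normal complex space. A geometric transition is a contraction followed by a smoothing of $X_0$ to a Calabi--Yau threefold. Two Calabi--Yau threefolds differ by a flop if they have contractions onto the same space $X_0$.
\end{defn}

This notion of flop includes the usual one. A contraction is crepant, and it is an isomorphism over the regular locus $(X_0)_{\rm reg}$. The singularities of $X_0$ are Gorenstein and canonical, and in particular Cohen--Macaulay. We will use two further facts.

\begin{thm}[Takayama \cite{Tak03}]
\label{thm-takayama}
A resolution of a normal complex space with log terminal singularities induces an isomorphism of fundamental groups. In particular, so does a contraction.
\end{thm}

\begin{propn}[see \cite{Dur79}]
\label{propn-duval}
Consider a Du Val surface singularity. The minimal resolution of a small conical neighborhood and the Milnor fiber of any smoothing both have the corresponding negative definite ADE lattice as their intersection form. In particular, they have the same signature.
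\end{propn}

\subsection{The Heisenberg Group}
\label{subsect-heis}

Let $\zeta = e^{2\pi \sqrt{-1}/5}$, and let $V = \C^5$ with basis $e_j$, $j \in \Z/5$. The Heisenberg group $\mathcal{H} \subset GL(V)$ is generated by
\[
\sigma e_j = e_{j+1}, \qquad \tau e_j = \zeta^j e_j .
\]
It has order $125$ and exponent $5$, and its center consists of the scalars $\zeta^k$. The quotient
\[
G = \mathcal{H}/\langle \zeta \rangle \cong (\Z/5)^2
\]
acts on $\PP(V)$ and on $\PP(\Lambda^2 V)$. A non-central element $\gamma \in \mathcal{H}$ is conjugate to $\zeta \gamma$, so its eigenvalues on $V$ are the five distinct fifth roots of unity.

\subsection{Intersections of Two Grassmannians}
\label{subsect-gr}

Let $\Gr \subset \PP(\Lambda^2 V) = \PP^9$ be the Grassmannian of $2$-planes in $V$. It has dimension $6$ and degree $5$. The following family of threefolds goes back to Gross--Popescu, G. Kapustka and Kanazawa \cite{GP01,Kap09,Kan12}.

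\begin{propn}[\cite{Kan12,OR18}]
\label{propn-GPK}
Let $g \in GL(\Lambda^2 V)$ be such that $\Gr$ and $g(\Gr)$ meet transversally. Then $R = \Gr \cap g(\Gr)$ is a simply connected Calabi--Yau threefold with $b_2(R)=1$ and Euler number $-100$. Its hyperplane class satisfies
\[
H^3 = 25, \qquad c_2(R) \cdot H = 70 .
\]
\end{propn}

The number $70$ carries the whole argument, so we recall how it is computed. Let $\mathcal{S}$ be the tautological subbundle on $\Gr$. From $T\Gr = \mathcal{S}^* \otimes (V/\mathcal{S})$ we get
\[
{\rm ch}_2(T\Gr) = \tfrac{3}{2} H^2 - c_2(\mathcal{S}^*), \qquad \int_{\Gr} {\rm ch}_2(T\Gr) \, H^4 = \tfrac{15}{2} - 2 = \tfrac{11}{2},
\]
since $c_2(\mathcal{S}^*)$ is the class of the quadric $\Gr(2,4)$. The class of $R$ in either Grassmannian is $5H^3$. In $K$-theory, $TR$ is the sum of the tangent bundles of the two Grassmannians minus $T\PP^9$, and ${\rm ch}_2(T\PP^9) = 5H^2$. Therefore
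\[
- c_2(R) \cdot H = {\rm ch}_2(TR) \cdot H = 2 \cdot 5 \cdot \tfrac{11}{2} - 5 \cdot 25 = -70 .
\]

We will also need the conormal spaces of $\Gr$. For $\xi \in \Lambda^2 V^*$ and $x \in \Lambda^2 V$, define a number $\langle \xi, x \rangle$ and a tensor $\xi \cdot x \in V^* \otimes V$, both linear in $x$, by
\[
\langle \xi, v \wedge w \rangle = \xi(v,w), \qquad \xi \cdot (v \wedge w) = \xi(v,\cdot) \otimes w - \xi(w,\cdot) \otimes v .
\]
Up to sign, $\xi \cdot x$ is the product of two skew $5 \times 5$ matrices, and exchanging the roles of $V$ and $V^*$ transposes it.

Let $x$ represent a plane $P \in \Gr$. The tangent space at $x$ to the cone over $\Gr$ is $P \wedge V$, and
\begin{equation}
\label{eqn-conormal}
\xi \text{ annihilates } P \wedge V \quad \Longleftrightarrow \quad \xi(P,\cdot) = 0 \quad \Longleftrightarrow \quad \xi \cdot x = 0 .
\end{equation}
Conversely, suppose that $\xi \cdot x = 0$ with $\xi$ and $x$ non-zero. Their ranks are even and add up to at most $5$, so both are decomposable.

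\subsection{Notation and conventions}

The letter $p$ denotes an odd prime, and $p_1$ denotes the first Pontryagin class. Integral classes are reduced modulo $p$ when they are multiplied with classes having coefficients in $\F_p$. Complex manifolds carry the complex orientation, and corners created by gluing are smoothed. A property holds for a \emph{general} point of an irreducible variety if it holds on a non-empty Zariski open subset.

\section{The Obstruction in the Nodal Case}
\label{sect-nodal}

\subsection{Invariance under Surgery}

\begin{defn}
Let $M$ be a closed connected oriented $6$-manifold. We define a skew form on $H^1(M,\F_p)$ by
\[
\kappa_M(a,b) = \langle p_1(M) \cup a \cup b, [M] \rangle \in \F_p .
\]
\end{defn}

On a Calabi--Yau threefold $p_1 = c_1^2 - 2c_2 = -2c_2$. Thus for $p=5$ this is $-2$ times the form in the introduction.

\begin{propn}
\label{propn-surgery}
If $M'$ is obtained from $M$ by a conifold surgery, then there is an isomorphism $H^1(M,\F_p) \cong H^1(M',\F_p)$ which identifies $\kappa_M$ with $\kappa_{M'}$.
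\end{propn}

\begin{proof}
By symmetry we may assume that $S^2 \times D^4$ is removed from $M$. Let $T$ be the oriented cobordism from $M$ to $M'$ formed by attaching $D^3 \times D^4$ to $M \times [0,1]$. Up to homotopy, $T$ is obtained from $M$ by attaching a $3$-cell and from $M'$ by attaching a $4$-cell. Restriction therefore identifies $H^1(T,\F_p)$ with both $H^1(M,\F_p)$ and $H^1(M',\F_p)$.

The class $p_1(T)$ restricts to $p_1(M)$ and $p_1(M')$, and $[M] = [M']$ in $H_6(T,\Z)$. Evaluating $p_1(T) \cup a \cup b$ on this homology class gives $\kappa_M(a,b) = \kappa_{M'}(a,b)$.
\end{proof}

\subsection{A Formula for Free Quotients}

Next, we express the vanishing of $\kappa$ in terms of the universal cover.

\begin{propn}
\label{propn-quotient}
Let $X$ be a Calabi--Yau threefold with fundamental group $\Gamma = (\Z/p)^2$ and universal cover $q \colon \wtilde{X} \rightarrow X$. Suppose that $H \in H^2(\wtilde{X},\Z)$ satisfies
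\[
pH \in q^* H^2(X,\Z), \qquad H \notin q^* H^2(X,\Z).
\]
Then $\kappa_X = 0$ if and only if $p^2$ divides $c_2(\wtilde{X}) \cdot H$.
\end{propn}

\begin{proof}
Let $a,b$ be a basis of $H^1(X,\F_p) = H^1(\Gamma,\F_p)$, and let $\beta$ be the Bockstein homomorphism. The classes $a \cup b$, $\beta a$, $\beta b$ form a basis of $H^2(\Gamma,\F_p)$. Since $\wtilde{X}$ is simply connected, the spectral sequence of the covering gives an exact sequence
\[
0 \rightarrow H^2(\Gamma,\F_p) \rightarrow H^2(X,\F_p) \xrightarrow{\ q^* \ } H^2(\wtilde{X},\F_p).
\]
Choose $L \in H^2(X,\Z)$ with $q^* L = pH$. The reduction of $L$ modulo $p$ lies in the kernel of $q^*$, so it equals $k \, a \cup b + \beta c$ for some $k \in \F_p$ and $c \in H^1(X,\F_p)$. The integral Bockstein of $c$ reduces to $\beta c$, and it pulls back to zero because $q^* c = 0$. After subtracting it from $L$, we have
\[
q^* L = pH, \qquad L \equiv k \, a \cup b \pmod p .
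\]
If $k=0$, then $L = pL'$ for an integral class $L'$. As $H^2(\wtilde{X},\Z)$ is torsion-free, this gives $H = q^* L'$, contrary to the hypothesis. Hence $k \neq 0$.

The covering has degree $p^2$, so $p^2 \, c_2(X) \cdot L = c_2(\wtilde{X}) \cdot pH$. We conclude that
\[
k \, \kappa_X(a,b) \equiv -2 \, c_2(X) \cdot L = -2 \, \frac{c_2(\wtilde{X}) \cdot H}{p} \pmod p .
\]
A skew form on a two-dimensional space is determined by its value on a basis, and the result follows.
\end{proof}

\section{Construction of the Two Threefolds}
\label{sect-examples}

\subsection{The Quintic}
\label{subsect-quintic}

The Fermat quintic
\[
Q = \Big\{ \sum_j z_j^5 = 0 \Big\} \subset \PP(V)
\]
is invariant under $G$, and it is classical that the action is free. Indeed, consider $\sigma^m \tau^n$ with $(m,n) \neq (0,0)$. If $m=0$, its fixed points are the coordinate points, which are not on $Q$. If $m \neq 0$, the coordinates of an eigenvector differ from one another by fifth roots of unity, so $\sum z_j^5 = 5z_0^5 \neq 0$.

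The quintic is simply connected with $b_2(Q)=1$ and Euler number $-200$, and
\[
H^3 = 5, \qquad c_2(Q) \cdot H = 50 .
\]
The rest of this section is mainly devoted to the second example.

\begin{thm}
\label{thm-R}
There is an element $g \in GL(\Lambda^2 V)$ commuting with $\mathcal{H}$ such that $\Gr$ and $g(\Gr)$ meet transversally and $G$ acts freely on $R = \Gr \cap g(\Gr)$.
\end{thm}

\subsection{Invariant Subspaces in General Position}
\label{subsect-good}

The eigenspaces of $\tau$ on $\Lambda^2 V$ are the five planes
\[
\spn (e_{j+1} \wedge e_{j-1}, \, e_{j+2} \wedge e_{j-2}), \qquad j \in \Z/5,
\]
and $\sigma$ permutes them cyclically. A five-dimensional $\mathcal{H}$-invariant subspace $W \subset \Lambda^2 V$ is therefore the same as a line in one of these planes. So these subspaces form a family $\mathcal{W} \cong \PP^1$, and any two distinct members are complementary. We write $W^\perp \subset \Lambda^2 V^*$ for the annihilator of $W$.

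Let $\Phi \subset \Gr$ be the set of points with non-trivial stabilizer in $G$. It is finite, because a plane fixed by a non-central element of $\mathcal{H}$ is spanned by two of its five eigenlines.

\begin{defn}
A pair $(W_1,W_2)$ of distinct members of $\mathcal{W}$ is good if it has the following properties.
\begin{enumerate}[label=(G\arabic*), align=left]
\item \label{G1} Neither $\PP(W_1)$ nor $\PP(W_2)$ meets $\Phi$.
\item \label{G2} For all $i,j \in \{1,2\}$ and all non-zero $x \in W_i$ and $\xi \in W_j^\perp$, we have $\xi \cdot x \neq 0$.
\item \label{G3} If $x_i = v \wedge w_i \in W_i$ are non-zero and $\xi_i \in W_i^\perp$ satisfy $\xi_1 \cdot x_1 = \xi_2 \cdot x_2$, then $\xi_1 = \xi_2 = 0$.
\item \label{G4} If $\xi_i = \eta \wedge \alpha_i \in W_i^\perp$ are non-zero and $x_i \in W_i$ satisfy $\xi_1 \cdot x_1 = \xi_2 \cdot x_2$, then $x_1 = x_2 = 0$.
\end{enumerate}
In \ref{G3} and \ref{G4}, the factors $v \in V$ and $\eta \in V^*$ are the same for $i=1$ and $i=2$.
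\end{defn}

We will check these properties by specializing to two members of $\mathcal{W}$. Let $f_k = \sum_j \zeta^{jk} e_j$ be the Fourier basis, so that $\sigma f_k = \zeta^{-k} f_k$ and $\tau f_k = f_{k+1}$. The two members are
\[
W^e = \spn (e_j \wedge e_{j+1} : j \in \Z/5), \qquad W^f = \spn (f_k \wedge f_{k+1} : k \in \Z/5).
\]

\begin{lem}
\label{lem-pentagon}
The set $\PP(W^e) \cap \Gr$ is the pentagon formed by the five lines
\[
\{ e_j \wedge (\lambda e_{j-1} + \lambda' e_{j+1}) \mid [\lambda:\lambda'] \in \PP^1 \}, \qquad j \in \Z/5 .
\]
The intersection is transverse at the points with $\lambda \lambda' \neq 0$. The same statement holds for $W^f$ in the basis $f_k$.
\end{lem}

\begin{proof}
For $x = \sum c_j \, e_j \wedge e_{j+1}$, the equation $x \wedge x = 0$ says that $c_j c_{j+2} = 0$ for all $j$. This means that the non-zero coefficients lie among two consecutive ones, which gives the five lines.

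For transversality we may take $j=0$. Let $P = \spn(e_0, \lambda e_4 + \lambda' e_1)$ with $\lambda \lambda' \neq 0$, and suppose that $\xi \in (W^e)^\perp$ satisfies $\xi(P,\cdot)=0$. Then $\xi$ descends to $V/P$, which has the basis $e_1,e_2,e_3$. We have
\[
\xi(e_1,e_2) = \xi(e_2,e_3) = 0, \qquad \lambda' \xi(e_3,e_1) = -\lambda \, \xi(e_3,e_4) = 0,
\]
so $\xi=0$. By \eqref{eqn-conormal}, the intersection is transverse at $P$. The argument only used that the $e_j$ form a basis, so it also applies to $W^f$.
\end{proof}

\begin{lem}
\label{lem-good}
A general pair in $\mathcal{W} \times \mathcal{W}$ is good.
\end{lem}

\begin{proof}
Each point of the finite set $\Phi$ lies on at most one $\PP(W)$, so \ref{G1} holds for a general pair. We treat the other properties in turn.

$\bullet$ Property \ref{G2}. We first find $W$ such that $\PP(W)$ is transverse to $\Gr$. This is the classical smoothness of Bianchi's elliptic quintics \cite{Hul86}, and here is a short argument. By Lemma \ref{lem-pentagon}, the scheme $\PP(W^e) \cap \Gr$ is a complete intersection curve in $\Gr$ which is generically reduced. It is therefore reduced, and its singularities are five nodes. A small deformation of a node has at most one singular point. Hence $\PP(W) \cap \Gr$ is a curve with at most five singular points when $W$ is close to $W^e$. If moreover $\PP(W)$ misses $\Phi$, these points fall into $G$-orbits of size $25$, so there are none.

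Now consider the pairs $(W,W')$ for which $\xi \cdot x = 0$ has a non-zero solution $x \in W$, $\xi \in (W')^\perp$. They form a Zariski closed subset of $\mathcal{W} \times \mathcal{W}$. By the previous paragraph and Section \ref{subsect-gr}, this subset does not contain the diagonal. For general $(W_1,W_2)$ it therefore contains none of the four pairs $(W_i,W_j)$.

$\bullet$ Property \ref{G3}. Consider the smooth projective variety
\[
\mathcal{F} = \{ ([v],P_1,P_2) \in \PP(V) \times \Gr \times \Gr \mid v \in P_1 \cap P_2 \}.
\]
The projections $\Lambda^2 P_i \rightarrow \Lambda^2 V / W_i$ define a section $\theta$ of a vector bundle of rank $10$ on $\mathcal{F}$. At a zero of $\theta$, write $P_i = \spn(v,w_i)$ and $x_i = v \wedge w_i \in W_i$. The image of the derivative of $\theta$ consists of the pairs
\[
(\dot v \wedge w_1 + v \wedge \dot w_1, \ \dot v \wedge w_2 + v \wedge \dot w_2) \in \Lambda^2 V/W_1 \oplus \Lambda^2 V/W_2, \qquad \dot v, \dot w_1, \dot w_2 \in V .
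\]
A pair $(\xi_1,-\xi_2) \in W_1^\perp \oplus W_2^\perp$ annihilates this image if and only if
\begin{equation}
\label{eqn-annihilate}
\xi_1(v,\cdot) = \xi_2(v,\cdot) = 0, \qquad \xi_1(w_1,\cdot) = \xi_2(w_2,\cdot).
\end{equation}
When $W_1 \neq W_2$, the vectors $v,w_1,w_2$ are linearly independent, and then \eqref{eqn-annihilate} is equivalent to $\xi_1 \cdot x_1 = \xi_2 \cdot x_2$. Thus \ref{G3} holds whenever $W_1 \neq W_2$ and $\theta$ is transverse to the zero section. Since $\mathcal{F}$ is projective, transversality is a Zariski open condition on $(W_1,W_2)$. It suffices to verify it for $(W^e,W^f)$.

Let $([v],P_1,P_2)$ be a zero of $\theta$ for this pair. By Lemma \ref{lem-pentagon}, there are indices $j,k$ with
\[
e_j \in P_1 \subset A := \spn(e_{j-1},e_j,e_{j+1}), \qquad f_k \in P_2 \subset B := \spn(f_{k-1},f_k,f_{k+1}).
\]
The $e_l$-coordinate of a vector in $B$ has the form $\zeta^{l(k-1)} \varphi(\zeta^l)$, where $\varphi$ is a polynomial of degree at most two. The vector lies in $A$ exactly when $\varphi$ vanishes at $\zeta^{j+2}$ and $\zeta^{j-2}$. This determines $\varphi$ up to scale and leaves it no other roots. Hence $A \cap B = \C v$, so $A+B=V$, and the coordinates of $v$ along $e_{j-1},e_j,e_{j+1}$ are all non-zero. The inverse Fourier transform shows in the same way that the coordinates of $v$ along $f_{k-1},f_k,f_{k+1}$ are all non-zero. Consequently neither $P_1$ nor $P_2$ is a vertex of its pentagon, and we may take $w_1 = e_j$ and $w_2 = f_k$.

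Suppose that $(\xi_1,\xi_2)$ solves \eqref{eqn-annihilate}. Since $\xi_1 \in (W^e)^\perp$, the linear form $\xi_1(e_j,\cdot)$ vanishes on $A$. Likewise $\xi_2(f_k,\cdot)$ vanishes on $B$. The two forms are equal, so they vanish on $A+B=V$. Hence $\xi_i(P_i,\cdot)=0$ for $i=1,2$, and the transversality in Lemma \ref{lem-pentagon} gives $\xi_1=\xi_2=0$.

$\bullet$ Property \ref{G4}. In the dual basis, $\mathcal{H}$ acts on $V^*$ through the same group of matrices as on $V$. The map $W \mapsto W^\perp$ is an isomorphism from $\mathcal{W}$ to the corresponding family in $\Lambda^2 V^*$. Property \ref{G4} for $(W_1,W_2)$ is property \ref{G3} for $(W_1^\perp,W_2^\perp)$, so it also holds for a general pair.
\end{proof}

\subsection{The Main Lemma}

Fix a good pair $(W_1,W_2)$. For $s \in \C^*$, define
\[
g_s(x_1+x_2) = s x_1 + x_2, \qquad x_i \in W_i .
\]
These maps commute with $\mathcal{H}$. They move $\Gr$ in only one direction, but this is enough to achieve transversality.

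\begin{lem}
\label{lem-main}
The map
\[
\Psi \colon \Gr \times (\C \setminus \{0,1\}) \rightarrow \PP^9, \qquad \Psi([x],s) = [g_s x],
\]
is transverse to $\Gr$.
\end{lem}

\begin{proof}
Suppose that transversality fails at $([x],s)$. Write
\[
x = x_1 + x_2, \qquad x' = g_s x = s x_1 + x_2, \qquad x_i \in W_i .
\]
Both $x$ and $x'$ are decomposable; let $P$ and $P'$ be their planes. There is a non-zero $\xi' \in \Lambda^2 V^*$ which annihilates $P' \wedge V$, $g_s(P \wedge V)$ and $\partial_s (g_s x) = x_1$. Let $\xi = \xi' \circ g_s$, and decompose
\[
\xi' = \xi_1 + \xi_2, \qquad \xi = \xi_1 + s \xi_2, \qquad \xi_i \in W_i^\perp .
\]
By \eqref{eqn-conormal},
\begin{align*}
0 &= \xi \cdot x = \xi_1 \cdot x_1 + \xi_1 \cdot x_2 + s \, \xi_2 \cdot x_1 + s \, \xi_2 \cdot x_2, \\
0 &= \xi' \cdot x' = s \, \xi_1 \cdot x_1 + \xi_1 \cdot x_2 + s \, \xi_2 \cdot x_1 + \xi_2 \cdot x_2 .
\end{align*}
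Subtracting and dividing by $1-s$ gives
\begin{equation}
\label{eqn-key}
\xi_1 \cdot x_1 = \xi_2 \cdot x_2 .
\end{equation}

We claim that $x_1,x_2,\xi_1,\xi_2$ are all non-zero. Otherwise both sides of \eqref{eqn-key} vanish, and \ref{G2} shows that for each $i$ one of $x_i$, $\xi_i$ is zero. As $x \neq 0$ and $\xi' \neq 0$, either $x_1 = \xi_2 = 0$ or $x_2 = \xi_1 = 0$, and in each case the remaining two elements are non-zero. The equation $\xi \cdot x = 0$ then reads $\xi_1 \cdot x_2 = 0$ or $\xi_2 \cdot x_1 = 0$, which contradicts \ref{G2}. This proves the claim.

Since $s \neq 1$, we have $\spn(x,x') = \spn(x_1,x_2)$ and $\spn(\xi,\xi') = \spn(\xi_1,\xi_2)$. There are now two cases.

Suppose first that $P \cap P'$ contains a vector $v \neq 0$. Then $x$ and $x'$ lie in $v \wedge V$, and hence so do $x_1$ and $x_2$. In this case \eqref{eqn-key} contradicts \ref{G3}.

Suppose next that $P \cap P' = 0$, so that $P \oplus P'$ is the kernel of a non-zero $\eta \in V^*$. The functional $\xi'$ annihilates $x'$ and $x_1$, hence also $x_2$. Therefore
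\[
\langle \xi', x \rangle = 0, \qquad \langle \xi, x' \rangle = \langle \xi', s^2 x_1 + x_2 \rangle = 0 .
\]
So the $2$-form $\xi$ restricts to zero on $P'$, and it also satisfies $\xi(P,\cdot)=0$. It follows that $\xi$ restricts to zero on the hyperplane $P \oplus P'$, which means that $\xi \in \eta \wedge V^*$. Exchanging $P$ and $P'$ gives $\xi' \in \eta \wedge V^*$. Hence $\xi_1$ and $\xi_2$ lie in $\eta \wedge V^*$, and \eqref{eqn-key} contradicts \ref{G4}.
\end{proof}

\subsection{Applying the Main Lemma}

\begin{proof}[Proof of Theorem \ref{thm-R}]
By Lemma \ref{lem-main} and Sard's theorem, the map $g_s \colon \Gr \rightarrow \PP^9$ is transverse to $\Gr$ for almost every $s$. For such $s$,
\[
R_s = \Gr \cap g_s^{-1}(\Gr)
\]
is a transverse intersection, and it is $G$-invariant.

Suppose that $[x] \in R_s$ has non-trivial stabilizer. Then $[x]$ and $[g_s x]$ both lie in $\Phi$. By \ref{G1}, every $[x] \in \Phi$ has $x_1 \neq 0$ and $x_2 \neq 0$, so the map $s \mapsto [g_s x]$ is injective. As $\Phi$ is finite, $G$ acts freely on $R_s$ for all but finitely many $s$. We take $g = g_s^{-1}$ for a value of $s$ with both properties.
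\end{proof}

We can now define the two threefolds:
\[
X_Q = Q/G, \qquad X_R = R/G .
\]

\begin{propn}
\label{propn-values}
Both $X_Q$ and $X_R$ are projective Calabi--Yau threefolds with fundamental group $(\Z/5)^2$. Their Hodge numbers $(h^{1,1},h^{2,1})$ are $(1,5)$ and $(1,3)$. For $p=5$,
\[
\kappa_{X_Q} = 0, \qquad \kappa_{X_R} \neq 0 .
\]
\end{propn}

\begin{proof}
Let $\wtilde{X}$ be $Q$ or $R$, and let $X = \wtilde{X}/G$. This is a smooth projective threefold with fundamental group $G$. We have $h^1(\mathcal{O}_X) = h^2(\mathcal{O}_X) = 0$ and $\chi(\mathcal{O}_X) = \chi(\mathcal{O}_{\wtilde{X}})/25 = 0$, so $h^3(\mathcal{O}_X)=1$. Thus the holomorphic volume form descends to $X$. The Hodge numbers follow from $b_2(X)=1$ and the Euler numbers $-200/25$ and $-100/25$.

The group $\mathcal{H}$ acts on $\mathcal{O}_{\wtilde{X}}(1)$, and its center acts trivially on $\mathcal{O}_{\wtilde{X}}(5)$. Hence $5H$ is pulled back from $X$. If $H$ itself were pulled back from $X$, then $H^3$ and $c_2 \cdot H$ would both be divisible by $25$. This is not the case, since
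\[
(H^3, \, c_2 \cdot H) = (5,50) \ \text{ on } Q, \qquad (H^3, \, c_2 \cdot H) = (25,70) \ \text{ on } R .
\]
So Proposition \ref{propn-quotient} applies to both quotients. As $25$ divides $50$ and does not divide $70$, we obtain $\kappa_{X_Q}=0$ and $\kappa_{X_R} \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (i)]
Deformations preserve the oriented diffeomorphism type, and conifold transitions are composites of conifold surgeries. By Proposition \ref{propn-surgery}, the isomorphism class of the pair $(H^1(X,\F_5),\kappa_X)$ is constant along any chain. By Proposition \ref{propn-values}, it differs for $X_Q$ and $X_R$.
\end{proof}

\begin{rmk}
The proof does not use the complex structures on the intermediate manifolds. Thus $X_Q$ and $X_R$ are not joined by symplectic conifold transitions either, nor by a chain which mixes the two kinds.
\end{rmk}

\section{The Obstruction for General Singularities}
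\label{sect-general}

Let $\pi \colon \what{X} \rightarrow X_0$ be a contraction. We treat flops and geometric transitions together, using the following notation.
\begin{enumerate}[label=(\Alph*)]
\item For a flop, $X'$ is the second threefold, $Y = X_0$, and $\iota' \colon X' \rightarrow Y$ is the second contraction.
\item For a geometric transition with smoothing $\mu \colon \mathcal{X} \rightarrow \Delta$, we set $X' = X_t$ and $Y = \mathcal{X}$, and $\iota' \colon X' \rightarrow Y$ is the inclusion.
\end{enumerate}
In both cases $\iota \colon \what{X} \rightarrow Y$ denotes the map given by $\pi$. The goal of this section is the following statement.

\begin{thm}
\label{thm-general}
For every $u \in H^2(Y,\F_p)$,
\[
\langle p_1(\what{X}) \cup \iota^* u, [\what{X}] \rangle = \langle p_1(X') \cup (\iota')^* u, [X'] \rangle .
\]
\end{thm}

In case (B) the right-hand side does not depend on $t \neq 0$. We will take $t=1/n$ with $n$ a large integer.

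\subsection{Slices Transverse to the Singular Curves}

Since $X_0$ is normal, its singular locus $Z$ has dimension at most one. Let $Z_1,\dots,Z_m$ be the one-dimensional irreducible components of $Z$. We allow $m=0$.

\begin{lem}
\label{lem-slices}
For each $i$ there are a smooth point $z_i$ of $Z$ lying on $Z_i$ and a holomorphic function $h_i$ on a neighborhood of $z_i$ in $Y$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The restriction of $h_i$ to $Z$ is a local coordinate centered at $z_i$.
\item Zero is a regular value of $h_i \circ \iota$ and of $h_i \circ \iota'$. In case (B) this holds for all $t=1/n \in \Delta$.
\item The surface $S_i = X_0 \cap \{h_i=0\}$ has a Du Val singularity at $z_i$, and its preimage in $\what{X}$ is the minimal resolution.
\item In case (A), the preimage of $S_i$ in $X'$ is also the minimal resolution. In case (B), the map $\mu \colon \{h_i=0\} \rightarrow \Delta$ is a smoothing of the germ $(S_i,z_i)$.
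\end{enumerate}
\end{lem}

\begin{proof}
A contraction has only finitely many two-dimensional fibers. Choose a smooth point of $Z$ on $Z_i$ near which the fibers of $\pi$, and in case (A) those of $\iota'$, have dimension at most one. Choose a holomorphic function $h$ on $Y$ near this point which restricts to a coordinate on $Z$ centered there. By Sard's theorem, almost every small $c \in \C$ is a regular value of the pullback of $h$ to each of the countably many manifolds in (ii). We set $h_i = h-c$ and let $z_i$ be its zero on $Z$. This gives (i) and (ii).

The surface $S_i$ is a Cartier divisor in a Cohen--Macaulay space, and by (ii) it is smooth away from $z_i$. It is therefore normal. Its preimage in $\what{X}$ is smooth by (ii), maps bimeromorphically onto $S_i$, and has trivial canonical bundle by adjunction. A normal surface singularity with such a resolution is Du Val, and the resolution is minimal. This proves (iii), and also (iv) in case (A).

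In case (B), $h_i$ is not a zero divisor on $X_0$, so $\{h_i=0\}$ is flat over $\Delta$ near $z_i$. The fibers over $t=1/n$ are smooth by (ii), so this deformation of $(S_i,z_i)$ is a smoothing.
\end{proof}

The slices account for every degree two class near $Z$. Shrink the domain $O_i$ of $h_i$ so that the closure of $\{h_i=0\}$ in $Y$ meets $Z$ only at $z_i$. Then $Z$ has an open neighborhood $U \subset Y$ in which each set
\[
D_i = U \cap \{h_i=0\}
\]
is closed. Let $L_i$ be the line bundle on $U$ defined by the transition function $h_i$ between $U \setminus D_i$ and $U \cap O_i$. It has a section which vanishes only on $D_i$ and is given by $h_i$ near $D_i$. The degree of $L_i$ on $Z_j$ is $\delta_{ij}$.

Evaluation on the classes $[Z_i]$ identifies $H^2(Z,\F_p)$ with $\F_p^m$. Moreover, $H^2(Z,\F_p)$ is the direct limit of the cohomology groups of the neighborhoods of $Z$. Given $u \in H^2(Y,\F_p)$, we may therefore shrink $U$ so that
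\begin{equation}
\label{eqn-local-u}
u|_U = \sum_{i=1}^m u_i \, c_1(L_i), \qquad u_i = \langle u, [Z_i] \rangle \in \F_p .
\end{equation}

\subsection{Cutting and Pasting}

\begin{proof}[Proof of Theorem \ref{thm-general}]
We cancel the part which $\what{X}$ and $X'$ have in common, and compute what remains using \eqref{eqn-local-u}.

$\bullet$ Step 1. Choose a function $\rho \colon X_0 \rightarrow [0,1]$ which is smooth on $(X_0)_{\rm reg}$, vanishes near $Z$, and equals $1$ outside a compact subset of $U \cap X_0$. Let $c \in (0,1)$ be a regular value of $\rho$ on $(X_0)_{\rm reg}$ and on each $S_i \setminus \{z_i\}$. Set
\[
N_0 = \{\rho \leq c\} \subset U, \qquad C = \{\rho \geq c\} \subset (X_0)_{\rm reg}, \qquad \what{N} = \pi^{-1}(N_0).
\]
Then $C$ and $\what{N}$ are compact manifolds with the same boundary, and $\what{X} = \what{N} \cup C$.

We decompose $X'$ in the same way. In case (A), let $N' = (\iota')^{-1}(N_0)$. In case (B), $\mu$ is a submersion along $(X_0)_{\rm reg}$. Extend $\rho$ continuously to $\mathcal{X}$, and smoothly near $(X_0)_{\rm reg}$. For small $t=1/n$, let
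\[
N' = \big( X_t \cap \{\rho \leq c\} \big) \cup \big( \mu^{-1}([0,t]) \cap \{\rho = c\} \big).
\]
By Ehresmann's theorem for manifolds with boundary, $\mu^{-1}([0,t]) \cap \{\rho \geq c\}$ is diffeomorphic to $C \times [0,t]$. In particular, the second piece of $N'$ is a collar which ends on $\partial C$. The closed manifold $N' \cup C$ is then diffeomorphic to $X_t$, and under this diffeomorphism its inclusion into $Y$ is homotopic to $\iota'$. Since $\mu$ is proper, $N' \subset U$ for small $t$.

In both cases we have thus written
\[
\what{X} = \what{N} \cup C, \qquad X' = N' \cup C,
\]
where the two maps to $Y$ agree on $C$ and send $\what{N}$ and $N'$ into $U$.

$\bullet$ Step 2. Form the closed oriented $6$-manifold
\[
M = \what{N} \cup_{\partial C} (-N'),
\]
with its natural map $\phi \colon M \rightarrow U$. Gluing $\what{X} \times [0,1]$ to $(-X') \times [0,1]$ along $C \times \{1\}$ gives an oriented cobordism from $\what{X} \sqcup (-X')$ to $M$, and the maps to $Y$ extend over it. The difference of the two sides in the theorem is therefore
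\begin{equation}
\label{eqn-difference}
\langle p_1(M) \cup \phi^* u, [M] \rangle = \sum_{i=1}^m u_i \, \langle p_1(M) \cup c_1(\phi^* L_i), [M] \rangle .
\end{equation}
Let $\Sigma_i = \phi^{-1}(D_i)$. This set is compact because $D_i$ is closed in $U$. By Lemma \ref{lem-slices} (ii) and the choice of $c$, it is cut out transversally by $h_i \circ \phi$ (for small $t$ in case (B)). So $\Sigma_i$ is a closed oriented $4$-manifold with trivial normal bundle, and it is Poincar\'e dual to $c_1(\phi^* L_i)$. The signature theorem gives
\begin{equation}
\label{eqn-signature}
\langle p_1(M) \cup c_1(\phi^* L_i), [M] \rangle = \langle p_1(\Sigma_i), [\Sigma_i] \rangle = 3 \sign(\Sigma_i).
\end{equation}

$\bullet$ Step 3. It remains to show that $\sign(\Sigma_i)=0$. Write $\Sigma_i = \what{\Sigma}_i \cup (-\Sigma_i')$, where $\what{\Sigma}_i \subset \what{N}$ and $\Sigma_i' \subset N'$. Let $B_i \subset S_i \cap \{\rho < c\}$ be the intersection of $S_i$ with a small open Milnor ball at $z_i$, and let $K_i = (S_i \cap N_0) \setminus B_i$.

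By Lemma \ref{lem-slices} (iii), $\what{\Sigma}_i$ is the union of $K_i$ and the minimal resolution of $\overline{B}_i$, glued along the link of the singularity. In case (A) the same is true of $\Sigma_i'$. In case (B), $\mu|_{D_i}$ is a submersion along $K_i$. So for small $t$, the manifold $\Sigma_i'$ is the union of a diffeomorphic copy of $K_i$ and the Milnor fiber, again glued along the link. Proposition \ref{propn-duval} and Novikov additivity of the signature now give
\[
\sign(\Sigma_i) = \sign(\what{\Sigma}_i) - \sign(\Sigma_i') = 0 .
\]
Together with \eqref{eqn-difference} and \eqref{eqn-signature}, this proves the theorem.
\end{proof}

\subsection{Completion of the Proof}

\begin{cor}
\label{cor-general}
A flop induces an isomorphism of the groups $H^1(\cdot,\F_p)$ which preserves $\kappa$. A geometric transition $\what{X} \rightarrow X_0 \rightsquigarrow X_t$ induces an injection
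\[
H^1(\what{X},\F_p) \hookrightarrow H^1(X_t,\F_p)
\]
under which $\kappa_{X_t}$ restricts to $\kappa_{\what{X}}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-takayama}, $\iota^* \colon H^1(Y,\F_p) \rightarrow H^1(\what{X},\F_p)$ is an isomorphism. In case (A), so is $(\iota')^*$. In case (B), normality of $X_0$ implies that $\pi_1((X_0)_{\rm reg})$ surjects onto $\pi_1(X_0) = \pi_1(Y)$, and a loop in $(X_0)_{\rm reg}$ can be pushed into a nearby fiber. Hence $\pi_1(X_t) \rightarrow \pi_1(Y)$ is onto, and $(\iota')^*$ is injective on $H^1(Y,\F_p)$.

The required map is $(\iota')^* \circ (\iota^*)^{-1}$. It respects $\kappa$ by Theorem \ref{thm-general}, applied to $u = a \cup b$ with $a,b \in H^1(Y,\F_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (ii)]
Suppose that $\dim H^1(X,\F_5) = 2$ for every smooth threefold $X$ in a chain from $X_Q$ to $X_R$. Then all the injections given by Corollary \ref{cor-general} are isomorphisms. The isomorphism class of $(H^1(X,\F_5),\kappa_X)$ is thus constant along the chain, which contradicts Proposition \ref{propn-values}.
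\end{proof}

\appendix

\section{Classification up to Conifold Surgery}
\label{app-surgery}

In this appendix we determine how much a topological obstruction can detect. Nothing here is used in the proof of Theorem \ref{thm-main}. The first statement is a standard handle argument of the kind used in modified surgery \cite{Kre99}.

\begin{propn}
\label{propn-bordism}
Let $\Gamma$ be a finite group. Let $M$ and $M'$ be closed connected spin $6$-manifolds with maps to $B\Gamma$ inducing isomorphisms on $\pi_1$. If they define the same class in $\Omega_6^{\rm Spin}(B\Gamma)$, then they are related by finitely many conifold surgeries.
\end{propn}

\begin{proof}
Let $T$ be a connected spin cobordism over $B\Gamma$ from $M$ to $M'$. After spin surgeries on finitely many interior circles, we may assume that $\pi_1(T) \rightarrow \Gamma$ is an isomorphism. Then both inclusions $M, M' \subset T$ induce isomorphisms on $\pi_1$. By handle trading \cite{Wal71}, $T$ has a handle decomposition relative to $M$ with indices $2,3,4,5$ only, attached in this order.

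The attaching circles of the $2$-handles are null-homotopic in $T$, hence in $M$. As $T$ is spin, the level above these handles is the connected sum of $M$ with copies of $S^2 \times S^4$. In the same way, the level below the $5$-handles is the connected sum of $M'$ with copies of $S^2 \times S^4$. The $3$-handles and $4$-handles relate these two levels by conifold surgeries. Finally, taking the connected sum with $S^2 \times S^4$ is itself a conifold surgery, on a standard copy of $S^3 \times D^3$ inside a ball.
\end{proof}

\begin{cor}
Let $M$ and $M'$ be closed connected spin $6$-manifolds with fundamental group $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is trivial or cyclic of odd order, then $M$ and $M'$ are related by conifold surgeries.
\item Let $\Gamma = (\Z/p)^2$ with $p \geq 5$. Suppose that on both manifolds the product $a \cup b$ of a basis of $H^1(\cdot,\F_p)$ is the reduction of an integral class. Then $M$ and $M'$ are related by conifold surgeries if and only if $\kappa_M$ and $\kappa_{M'}$ are both zero or both non-zero.
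\end{enumerate}
\end{cor}

\begin{proof}
The groups $\Omega_q^{\rm Spin}$ for $q=0,\dots,6$ are $\Z, \Z/2, \Z/2, 0, \Z, 0, 0$. When $\Gamma$ has odd order, the only terms of total degree $6$ in the Atiyah--Hirzebruch spectral sequence are therefore $H_6(\Gamma,\Z)$ and $H_2(\Gamma,\Omega_4^{\rm Spin})$. Both vanish for cyclic $\Gamma$, and (i) follows from Proposition \ref{propn-bordism}.

In (ii), the condition is necessary by Proposition \ref{propn-surgery}. For sufficiency, note that $H^6(\Gamma,\F_p)$ is spanned by monomials in $\beta a$, $\beta b$ and $a \cup b$ with at least one Bockstein factor. On $M$, each of these is the reduction of a torsion class in $H^6(M,\Z) = \Z$, so it vanishes. The group $H_6(\Gamma,\Z)$ is killed by $p$ and thus injects into $H_6(\Gamma,\F_p)$. It follows that $[M]$ maps to zero in $H_6(\Gamma,\Z)$, and likewise for $M'$.

Both bordism classes therefore lie in the image of $H_2(\Gamma,\Omega_4^{\rm Spin}) \cong \Z/p$. This image contains the product of a K3 surface with a $2$-torus whose fundamental group maps onto $\Gamma$. On that product the characteristic number $p_1 \cup a \cup b$ equals $\pm 48$, which is non-zero modulo $p$. So the bordism class of $M$ is determined by $\kappa_M(a,b)$. Changing the identification $\pi_1(M) \cong \Gamma$ multiplies this number by an arbitrary element of $\F_p^*$. Hence we can arrange that the two bordism classes agree, and Proposition \ref{propn-bordism} applies.
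\end{proof}

The proof of Proposition \ref{propn-quotient} shows that the integrality hypothesis in (ii) holds for every quotient to which that proposition applies. For $p=5$, each such quotient is thus related by conifold surgeries to exactly one of $X_Q$ and $X_R$.

\end{document}
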